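\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\itte}{\textsc{ITTE}\xspace}
\newcommand{\coloring}[1]{\ensuremath{#1}\textsc{-Coloring}\xspace}
\newcommand{\colorext}[1]{\ensuremath{#1}\textsc{-ColoringExt}\xspace}
\newcommand{\fork}[4]{#1\text{-}#2\text{-}#3\text{-}\{#4\}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Computing homomorphisms to the 5-wheel in fork-free graphs:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

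\begin{document}
\maketitle

\begin{abstract}
The 5-wheel $W_5$ consists of a 5-cycle and a vertex adjacent to all of it. The \colorext{W_5} problem asks whether a given partial map from a graph to $W_5$ extends to a homomorphism. D\k{e}bski, Lonc, Okrasa, Piecyk, and Rz\k{a}\.zewski proved that it is polynomial-time solvable in graphs with no induced fork $S_{2,1,1}$. Their proof relies on the structure theory of claw-free graphs, Courcelle's theorem, and modular and clique-cutset decompositions.

We give a short proof in which the only algorithm taken from the literature is Edmonds' test for a perfect matching. As in the original proof, the task is to find an independent set that meets all triangles and some further cliques. Two facts make this easy:
\begin{enumerate}
\item in a claw-free graph, each cluster of triangles glued along edges has at most three partial solutions, and these fit together according to a matching, and
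\item in a fork-free graph, naive branching destroys all relevant claws within eight rounds.
\end{enumerate}
\end{abstract}

\section{Introduction}
Forbidding an induced subgraph is a standard way of making a hard graph problem easier. We call a graph \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$. Let $S_{a,b,c}$ be the tree with three leaves, at distances $a$, $b$, and $c$ from its only vertex of degree three. This paper concerns the two smallest such trees, the \emph{claw} $S_{1,1,1}$ and the \emph{fork} $S_{2,1,1}$.

\paragraph{Independent sets in fork-free graphs.}
Line graphs are claw-free, and claw-free graphs are fork-free. The algorithms for finding a largest independent set were developed along this chain. For line graphs the problem is maximum matching, solved by Edmonds~\cite{Edmonds}. Minty~\cite{Minty} and Sbihi~\cite{Sbihi} dealt with claw-free graphs. Alekseev~\cite{Alekseev} dealt with fork-free graphs, and Lozin and Milani\v{c}~\cite{LM} added vertex weights.

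\paragraph{Homomorphisms to the 5-wheel.}
A \emph{homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ that sends edges to edges. For a fixed $H$, the \coloring{H} problem asks whether an input graph has such a map. In \colorext{H} the images, or \emph{colors}, of some vertices are prescribed. Both problems are \NP-hard for every loopless non-bipartite $H$~\cite{HN}, and for $H=K_3$ they remain hard in line graphs~\cite{Holyer}.

The wheel $W_5$, a 5-cycle together with a universal vertex, behaves differently although it contains $K_3$. Feder and Hell~\cite{FH} showed that \coloring{W_5} is tractable in line graphs. D\k{e}bski, Lonc, Okrasa, Piecyk, and Rz\k{a}\.zewski extended this considerably.

\begin{theorem}[D\k{e}bski et al.~\cite{DLOPR}]\label{thm:main}
There is a polynomial-time algorithm for \colorext{W_5} in $S_{2,1,1}$-free graphs.
\end{theorem}

\paragraph{Our motivation.}
The proof in~\cite{DLOPR}, the only one we know of, has two parts. The first is a reduction to \textsc{Independent Triangle Transversal Extension} (\itte), where one looks for the independent set to be mapped to the universal vertex. The second and much longer part solves \itte. For claw-free graphs it combines clique-cutset decomposition~\cite{Tarjan}, the structure theorem of Chudnovsky and Seymour~\cite{CS}, Courcelle's theorem~\cite{Courcelle}, and weighted matching. To pass to fork-free graphs it uses modular decomposition and a theorem of Lozin and Milani\v{c}~\cite{LM} on prime fork-free graphs.

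\paragraph{Our contribution.}
We prove Theorem~\ref{thm:main} with none of these tools except matching, which we need only in its unweighted form.

Section~\ref{sec:reduction} gives the reduction to \itte. The reduction and the extension lemma behind it are due to D\k{e}bski et al.~\cite[Section~3]{DLOPR}. We reprove the lemma, replacing their case analysis of the cycles of a graph by one observation about neighborhoods. The colorings constructed at the end are theirs.

The main simplification is in the second part. In Section~\ref{sec:claw} we cut a claw-free graph into \emph{pieces} by gluing triangles along common edges. A piece has at most three partial solutions, and any two of them contain at most two vertices shared with other pieces. This is all that a reduction to matching requires. In Section~\ref{sec:fork} we treat fork-free graphs by naive branching: pick a clique that must be met, guess the vertex $t$ that meets it, delete $t$ and its neighbors, and recurse on the components. If a claw survived eight rounds, then the guessed vertices would all be close to it, and this would create a fork.

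Some ideas in these two sections have earlier sources. Ending with a matching that covers prescribed vertices follows~\cite{DLOPR}. That two independent sets of a claw-free graph together induce paths and cycles is the starting point of~\cite{Minty,Sbihi}. Deleting a closed neighborhood in order to approach the claw-free case is the strategy of~\cite{LM,DLOPR}, where it is done once and combined with modular decomposition. Lemma~\ref{lem:near} is a routine fact, and similar arguments reduce other questions on fork-free graphs to claw-free graphs~\cite{BBM,XZ}. To our knowledge, the new ingredients are Lemmas~\ref{lem:piece} and~\ref{lem:depth}.

\section{Preliminaries}
We write $N(v)$ and $N[v]$ for the open and closed neighborhood of $v$, and we also use $-$ for set difference. Cliques, including triangles, are treated as vertex sets, and the empty set counts as a clique. Claws and forks are always induced. The notation $\fork{p}{q}{c}{a,b}$ stands for a fork with edges $pq,qc,ca,cb$.

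The cycle $C_5$ has vertices $1,2,3,4,5$ in this order, and $W_5$ has the additional vertex $0$. An instance of \colorext{W_5} is a triple $(G,U,\phi)$ with $U\subseteq V(G)$ and $\phi\colon U\to V(W_5)$. Adding up steps $\pm1$ modulo $5$ gives the following.

\begin{observation}\label{obs:walks}
In $C_5$, the ends of a walk of length $2$ are non-adjacent, and the ends of a walk of length $3$ are distinct. For each $\ell\geq4$, any two vertices, equal or not, are joined by a walk of length $\ell$. The only walk of length $4$ from $1$ to $2$ is $1,5,4,3,2$.
\end{observation}

We use two classical results. First, among any six vertices of a graph, some three are pairwise adjacent or pairwise non-adjacent. Second, one can decide in polynomial time whether a graph has a perfect matching~\cite{Edmonds}. We need the latter in the following standard form.

\begin{lemma}\label{lem:matching}
Given a multigraph in which each node is marked as mandatory or optional, one can decide in polynomial time whether some matching covers all mandatory nodes.
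\end{lemma}
\begin{proof}
If the number of nodes is odd, add an optional node. Then make all optional nodes pairwise adjacent. The desired matching exists if and only if the new multigraph has a perfect matching.
\end{proof}

\section{Reduction from \colorext{W_5} to \itte}\label{sec:reduction}

\subsection{Extending homomorphisms to $C_5$}
Let $G$ be a graph, let $W\subseteq V(G)$, and let $\phi\colon W\to V(C_5)$. A walk in $G$ with ends $u,v\in W$ is \emph{bad} if $C_5$ has no walk of the same length from $\phi(u)$ to $\phi(v)$. Clearly $\phi$ cannot be extended to a homomorphism to $C_5$ if there is a bad walk. By Observation~\ref{obs:walks}, bad walks have length at most $3$.

\begin{lemma}\label{lem:c5}
If $G$ is fork-free, triangle-free, and has no bad walk, then $\phi$ extends to a homomorphism from $G$ to $C_5$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected and that $W\neq\emptyset$. Indeed, precoloring just one vertex of a triangle-free graph creates no bad walk.

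\medskip\noindent\textbf{Case 1: $G$ is a path or a cycle.}
The vertices of $W$ cut $G$ into walks with uncolored inner vertices. Those with both ends in $W$ are not bad, so they can be colored. The others are end segments of a path, and we color them greedily.

\medskip\noindent\textbf{Case 2: $G$ has a vertex $v$ of degree at least $3$.}
We use the following property of $G$:
\begin{equation}\tag{$*$}
\text{if $x$ and $y$ have a common neighbor, then $|N(x)-N(y)|\leq1$.}
\end{equation}
Indeed, as $G$ is triangle-free, a common neighbor $w$ and distinct $p,q\in N(x)-N(y)$ would give the fork $\fork{y}{w}{x}{p,q}$.

Let $B=N(v)$, let $A$ be the set of vertices with a neighbor in $B$, and let $Z=V(G)-(A\cup B)$. Note that $v\in A$, that $B$ is independent, and that there are no edges between $B$ and $Z$. By $(*)$, each vertex of $A$ is adjacent to all but at most one vertex of $B$. Since $|B|\geq3$, any two vertices of $A$ have a common neighbor in $B$. In particular, $A$ is independent.

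Suppose that $z\in Z$ has a neighbor $a\in A$. Then $z$ has no neighbor $z'\in Z$, as otherwise $N(a)-N(z')$ would contain two vertices of $B$, contrary to $(*)$. Moreover, $z$ is adjacent to every $a'\in A-\{v\}$. To see this, take a common neighbor $b\in B$ of $a$ and $a'$. The set $N(b)-N(z)$ contains $v$, so by $(*)$ it does not contain $a'$. As $G$ is connected, it follows that every $z\in Z$ satisfies $N(z)=A-\{v\}$. Thus $Z\subseteq N(a)-N(v)$ for $a\in A-\{v\}$, and $(*)$ gives $|Z|\leq1$. Summing up, $G$ is bipartite with sides $A$ and $B\cup Z$.

Let $\alpha$ and $\beta$ be the sets of colors that $\phi$ uses on $A$ and on $B\cup Z$, respectively. Any two vertices of $A$ are joined by a walk of length $2$. Hence every vertex of $A$ is joined to every vertex of $B\cup Z$ by a walk of length $3$. None of these walks is bad, so $\alpha$ is independent in $C_5$ and disjoint from $\beta$.

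\smallskip\noindent\emph{Subcase (i): $\beta$ is independent in $C_5$.}
Then $\beta$ contains at most one of the two non-neighbors of any color, so $\alpha$ lies in a pair of non-adjacent colors disjoint from $\beta$. After a rotation of $C_5$, this pair is $\{1,3\}$. After possibly applying the reflection that fixes $2$, we also have $\beta\subseteq\{2,4\}$. Give color $3$ to the uncolored vertices of $A$ and color $2$ to the other uncolored vertices. Edges inside $W$ are preserved because they are not bad, and all other edges are mapped to $12$, $23$, or $34$.

\smallskip\noindent\emph{Subcase (ii): two vertices of $B\cup Z$ have adjacent colors.}
These vertices have no common neighbor, so they are the vertex $z\in Z$ and some $b\in B$. By symmetry, let $\phi(b)=1$ and $\phi(z)=2$. Since $N(z)=A-\{v\}$, we have $N(b)=\{v\}$, so every vertex of $A-\{v\}$ is adjacent to all of $B-\{b\}$. Thus $G$ consists of five non-empty layers
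\[
\{b\},\qquad \{v\},\qquad B-\{b\},\qquad A-\{v\},\qquad \{z\},
\]
and two vertices are adjacent exactly when their layers are consecutive. Coloring the layers with $1,5,4,3,2$ gives a homomorphism. It agrees with $\phi$ on every $x\in W$. Indeed, $x$ lies on a path of length $4$ from $b$ to $z$, neither the part before $x$ nor the part after $x$ is bad, and $C_5$ has only one walk of length $4$ from $1$ to $2$.
\end{proof}

\subsection{The transversal problem}
We state the auxiliary problem of~\cite{DLOPR} with all constraints collected in one family.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textsc{Independent Triangle Transversal Extension} (\itte)\\[2pt]
\begin{tabular}{rp{0.8\textwidth}}
\textit{Instance:} & A graph $G$ and a family $\cK$ of cliques of $G$ that includes all triangles.\\
\textit{Question:} & Does $G$ have an independent set that meets every member of $\cK$?
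\end{tabular}
\end{minipage}}
\end{center}
We call such an independent set a \emph{solution}.

\begin{theorem}\label{thm:reduction}
In fork-free graphs, \colorext{W_5} reduces in polynomial time to \itte.
\end{theorem}
\begin{proof}
Given $(G,U,\phi)$, let $W=\{u\in U:\phi(u)\neq0\}$ and define bad walks with respect to $\phi|_W$. Let $\cK$ consist of the sets $R-W$, where $R$ is a triangle of $G$, the vertex set of a bad walk, or a singleton $\{u\}$ with $\phi(u)=0$. A bad walk has length at most $3$ and both ends in $W$. Hence $\cK$ can be listed in polynomial time and its members are cliques. So $(G-W,\cK)$ is a fork-free instance of \itte.

If a homomorphism $\psi$ to $W_5$ extends $\phi$, then $X=\psi^{-1}(0)$ is independent, avoids $W$, and contains $U-W$. Since $\psi$ maps $G-X$ to $C_5$, the set $X$ also meets all triangles and bad walks. Thus $X$ is a solution.

Conversely, let $X$ be a solution. Then $U-W\subseteq X$, and $G-X$ has no triangle and no bad walk. We extend $\phi|_W$ to $G-X$ by Lemma~\ref{lem:c5} and map $X$ to $0$.
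\end{proof}

\section{Solving \itte in claw-free graphs}\label{sec:claw}
Let $(G,\cK)$ be an instance with $G$ claw-free. We may assume that $\emptyset\notin\cK$, as otherwise there is no solution. We may also assume that $G$ has no isolated vertices, as these can be put into the solution.

Consider the finest partition of $E(G)$ in which the three edges of each triangle lie in one class. The subgraph formed by a class is a \emph{piece}; it need not be induced. A piece is either a single edge or a union of triangles. In the second case, any two of its triangles are linked by a sequence of its triangles in which consecutive ones share an edge.

Two edges $va$ and $vb$ with $ab\in E(G)$ lie in the same piece as $ab$. Since $G$ is claw-free, this has three consequences.
\begin{enumerate}[(P1)]
\item Every piece is claw-free.
\item Every vertex lies in one or two pieces. In the second case we call it \emph{shared}.
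\item If a shared vertex $v$ lies in a piece $Q$, then its neighbors in $Q$ form a clique of $Q$.
\end{enumerate}
For (P2), note that edges at $v$ from three different pieces would form a claw. For (P3), two non-adjacent neighbors in $Q$ would form a claw with an edge at $v$ from the other piece.

Let $S$ be the set of shared vertices. A \emph{local solution} of a piece $Q$ is an independent set of $Q$ that meets each member of $\cK$ that is a clique of $Q$. Every edge of $G$ and every member of $\cK$ is a clique of some piece. Therefore $X\subseteq V(G)$ is a solution if and only if $X\cap V(Q)$ is a local solution for every piece $Q$.

\begin{lemma}\label{lem:piece}
A piece $Q$ has at most three local solutions, and they can be listed in polynomial time. Any two distinct local solutions $X,X'$ of $Q$ satisfy $|X\cap S|+|X'\cap S|\leq2$.
\end{lemma}
\begin{proof}
This is clear if $Q$ is a single edge, so let $Q$ be a union of triangles. A local solution contains exactly one vertex of each of them. Hence, if $abc$ and $abd$ are triangles of $Q$, it contains $c$ if and only if it contains $d$. Consequently a local solution is determined by its vertex in any one triangle. To list the local solutions, we propagate each of the three choices in a fixed triangle and test the result.

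It also follows that $X$ and $X'$ choose different vertices in every triangle of $Q$. So they are disjoint, and $X\cup X'$ contains two adjacent vertices of every triangle of $Q$. In particular, it meets the common edge of any two triangles of $Q$ that share an edge. Thus the subgraph $P$ of $Q$ induced by $X\cup X'$ is connected. It is bipartite and, by (P1), claw-free, so it is a path or a cycle. As $P$ is triangle-free, (P3) shows that shared vertices have degree at most one in $P$. Hence $P$ contains at most two of them.
\end{proof}

\begin{theorem}\label{thm:claw}
There is a polynomial-time algorithm for \itte in claw-free graphs.
\end{theorem}
\begin{proof}
For each piece $Q$, compute the family $\cT(Q)$ of its \emph{traces}, that is, of the sets $X\cap S$ where $X$ is a local solution of $Q$. A vertex outside $S$ lies in only one piece. So a solution exists if and only if there is $Y\subseteq S$ with
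\begin{equation}\label{eq:traces}
Y\cap V(Q)\in\cT(Q)\qquad\text{for every piece }Q.
\end{equation}

We construct a multigraph $D$ in which the shared vertices play the role of edges. By Lemma~\ref{lem:piece}, each piece $Q$ is of one of three types, and we create its nodes accordingly.
\begin{enumerate}[(a)]
\item \emph{No trace has more than one element} (this includes $\cT(Q)=\emptyset$). Create one node, which \emph{owns} all vertices occurring in the traces. It is optional if $\emptyset\in\cT(Q)$, and mandatory otherwise.
\item \emph{$\cT(Q)=\{T\}$ with $|T|\geq2$.} For each $v\in T$, create a mandatory node that owns $v$.
\item \emph{$\cT(Q)=\{T,\emptyset\}$ with $|T|=2$.} Create two nodes as in (b), and join them by an \emph{inner} edge.
\end{enumerate}
For each $v\in S$ that has an owner in both of its pieces, join the two owners by an edge $e_v$. We claim that \eqref{eq:traces} can be satisfied if and only if some matching of $D$ covers all mandatory nodes. The theorem then follows from Lemma~\ref{lem:matching}.

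Suppose that $Y$ satisfies \eqref{eq:traces}. Each $v\in Y$ occurs in a trace of both of its pieces, so $e_v$ exists. Take these edges, and the inner edge of every piece of type (c) that is disjoint from $Y$. Then every mandatory node is covered exactly once, and every optional node at most once.

Conversely, let $M$ be a matching that covers all mandatory nodes, and let $Y=\{v:e_v\in M\}$. For a piece $Q$ of type (a), the set $Y\cap V(Q)$ is either a one-element trace or empty, and it is empty only if the node of $Q$ is optional. For type (b), every node is covered by its only edge, so $Y\cap V(Q)=T$. For type (c), we have $Y\cap V(Q)=\emptyset$ if $M$ contains the inner edge, and $Y\cap V(Q)=T$ otherwise. Thus \eqref{eq:traces} holds.
\end{proof}

\section{Solving \itte in fork-free graphs}\label{sec:fork}
We first observe that in a connected fork-free graph every vertex is close to every claw.

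\begin{lemma}\label{lem:near}
Let $G$ be a connected fork-free graph, let $t\in V(G)$, and let $C$ be a claw in $G-N[t]$. Then some neighbor of $t$ is adjacent to at least two leaves of $C$.
\end{lemma}
\begin{proof}
Let $c$ be the center of $C$, and let $p_0,p_1,\ldots,p_m=t$ be a shortest path from $C$ to $t$. Then $m\geq2$, and $p_2,\ldots,p_m$ have no neighbors in $C$.

Suppose that $p_1$ is non-adjacent to two leaves $a,a'$. If $p_1$ is adjacent to $c$, we get the fork $\fork{p_2}{p_1}{c}{a,a'}$. Otherwise $p_0$ is the third leaf, and we get the fork $\fork{p_1}{p_0}{c}{a,a'}$. So $p_1$ is adjacent to two leaves $b,b'$. Finally, $m=2$, since otherwise $\fork{p_3}{p_2}{p_1}{b,b'}$ is a fork.
\end{proof}

The next lemma bounds the depth of our recursion.

\begin{lemma}\label{lem:depth}
Let $G_1$ be fork-free and $K_4$-free. For $i=1,\ldots,8$, suppose that $G_i$ is connected, that $t_i\in V(G_i)$, and that $G_{i+1}$ is an induced subgraph of $G_i-N[t_i]$. Then $G_9$ is claw-free.
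\end{lemma}
\begin{proof}
Suppose that $G_9$ contains a claw $C$. For each $i\leq8$, Lemma~\ref{lem:near} gives a vertex $u_i\in V(G_i)$ adjacent to $t_i$ and to two leaves of $C$. For $i<j$, the vertex $u_j$ lies in $G_{i+1}$ and hence outside $N[t_i]$. In particular, $u_1,\ldots,u_8$ are distinct.

They send at least $16$ edges to the three leaves, so some leaf $a$ is adjacent to six of them. No three of these six are pairwise adjacent, as $G_1$ is $K_4$-free. Hence some three are pairwise non-adjacent, say $u_i,u_j,u_k$ with $i<j<k$. Since $a,u_j,u_k\notin N[t_i]$, we obtain the fork $\fork{t_i}{u_i}{a}{u_j,u_k}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:fork}
There is a polynomial-time algorithm for \itte in fork-free graphs.
\end{theorem}
\begin{proof}
Let $(G,\cK)$ be an instance with $n$ vertices. An independent set misses three vertices of any $K_4$, so we reject if $G$ contains $K_4$. From now on, members of $\cK$ have at most three vertices.

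We use the following recursive procedure. If $\emptyset\in\cK$, reject. Otherwise each member of $\cK$ lies in one component of $G$, and we solve the components separately. Consider a component $G'$, and let $\cK'$ be the family of the members of $\cK$ that it contains.
\begin{enumerate}
\item If $\cK'=\emptyset$, then the empty set is a solution for $G'$.
\item Otherwise, if $G'$ is claw-free, apply Theorem~\ref{thm:claw}.
\item Otherwise, pick any $K_0\in\cK'$. For each $t\in K_0$, recursively solve the instance
\[
\bigl(G'-N[t],\ \{K-N[t]: K\in\cK',\ t\notin K\}\bigr).
\]
Accept $G'$ if at least one of these calls accepts.
\end{enumerate}

\noindent\textbf{Correctness.}
The family in step 3 consists of cliques and includes all triangles of $G'-N[t]$, so it defines a valid instance. A set $X\subseteq V(G')-N[t]$ is a solution of this instance exactly when $X\cup\{t\}$ is a solution of $(G',\cK')$. Every solution of $(G',\cK')$ contains some $t\in K_0$.

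\medskip\noindent\textbf{Running time.}
Step 3 is applied only to connected graphs that contain a claw. Nine nested applications would therefore contradict Lemma~\ref{lem:depth}, so the recursion has depth at most $8$. Each component gives rise to at most three calls, all on its own subgraphs. Hence the instances at depth $d$ have at most $3^dn$ vertices in total. It follows that there are $O(n)$ calls, and each does polynomial work of its own.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:reduction} and~\ref{thm:fork}.

\section{Conclusion}
We close with two remarks, neither of which is needed for the proof.

\paragraph{Weighted independent sets.}
Give each vertex a weight equal to the number of members of $\cK$ that contain it. An independent set meets each clique at most once, so its weight is the number of members it meets. Thus a solution exists exactly when some independent set has weight $|\cK|$. This way of turning exact covering into weighted packing is familiar, for instance from efficient domination~\cite{Milanic}. It shows that \itte reduces to the maximum weight independent set problem in the same graph. So a reader willing to use the algorithm of Lozin and Milani\v{c}~\cite{LM} as a black box may replace Sections~\ref{sec:claw} and~\ref{sec:fork} by this paragraph. Those sections show that such a strong tool is not needed.

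\paragraph{Longer claws.}
D\k{e}bski et al.~\cite{DLOPR} proved that \colorext{W_5} is \NP-hard in $S_{3,3,3}$-free graphs and asked about the cases in between. For $S_{2,2,1}$-free and $S_{3,1,1}$-free graphs, Goedgebeur et al.~\cite{GJORS} showed that there are finitely many minimal obstructions to $C_5$-coloring. Our branching argument does not carry over directly: the trees $S_{\ell,1,1}$ are $S_{2,2,1}$-free and have vertices arbitrarily far from their claw.

\begin{question}
Can \itte in $S_{2,2,1}$-free or $S_{3,1,1}$-free graphs be reduced to matching by a similarly elementary argument?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{Alekseev} V.~E. Alekseev. Polynomial algorithm for finding the largest independent sets in graphs without forks. \emph{Discrete Appl. Math.}, 135:3--16, 2004.

\bibitem{BBM} V.~Bartier, N.~Bousquet, and M.~M\"uhlenthaler. Independent set reconfiguration in $H$-free graphs. arXiv:2402.03063, 2024.

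\bibitem{CS} M.~Chudnovsky and P.~Seymour. Claw-free graphs. V. Global structure. \emph{J. Combin. Theory Ser. B}, 98:1373--1410, 2008.

\bibitem{Courcelle} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Inform. and Comput.}, 85:12--75, 1990.

\bibitem{DLOPR} M.~D\k{e}bski, Z.~Lonc, K.~Okrasa, M.~Piecyk, and P.~Rz\k{a}\.zewski. Computing homomorphisms in hereditary graph classes: the peculiar case of the 5-wheel and graphs with no long claws. In \emph{ISAAC 2022}, LIPIcs 248, 14:1--14:16, 2022. Section numbers refer to arXiv:2205.13270.

\bibitem{Edmonds} J.~Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.}, 17:449--467, 1965.

\bibitem{FH} T.~Feder and P.~Hell. Edge list homomorphisms. Unpublished manuscript, as reported in~\cite{DLOPR}.

\bibitem{GJORS} J.~Goedgebeur, J.~Jooken, K.~Okrasa, P.~Rz\k{a}\.zewski, and O.~Schaudt. Minimal obstructions to $C_5$-coloring in hereditary graph classes. In \emph{MFCS 2024}, LIPIcs 306, article 55, 2024. arXiv:2404.11704.

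\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il. On the complexity of $H$-coloring. \emph{J. Combin. Theory Ser. B}, 48:92--110, 1990.

\bibitem{Holyer} I.~Holyer. The NP-completeness of edge-coloring. \emph{SIAM J. Comput.}, 10:718--720, 1981.

\bibitem{LM} V.~V. Lozin and M.~Milani\v{c}. A polynomial algorithm to find an independent set of maximum weight in a fork-free graph. \emph{J. Discrete Algorithms}, 6:595--604, 2008.

\bibitem{Milanic} M.~Milani\v{c}. Hereditary efficiently dominatable graphs. \emph{J. Graph Theory}, 73:400--424, 2013.

\bibitem{Minty} G.~J. Minty. On maximal independent sets of vertices in claw-free graphs. \emph{J. Combin. Theory Ser. B}, 28:284--304, 1980.

\bibitem{Sbihi} N.~Sbihi. Algorithme de recherche d'un stable de cardinalit\'e maximum dans un graphe sans \'etoile. \emph{Discrete Math.}, 29:53--76, 1980.

\bibitem{Tarjan} R.~E. Tarjan. Decomposition by clique separators. \emph{Discrete Math.}, 55:221--232, 1985.

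\bibitem{XZ} B.~Xu and M.~Zhuang. On minimal nonperfectly divisible fork-free graphs. arXiv:2504.14863, 2025.

\end{thebibliography}
\end{document}
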